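\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}

\title{\bf Exact and ghost-free self-tuning in $\mathbf{(3+p)}$d gravity-scalar theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct $(3+p)$d brane world models whose bulk metric is exactly independent of the vacuum energy on the Standard Model (SM) brane. No expansion in the string coupling $g_s$ is made, whereas the mechanism of Park and Kwon protects the bulk only as $g_s\to0$. The models contain an Einstein term on the brane and a massless bulk scalar with a linear brane potential. The value of this scalar cancels the vacuum energy, and the force on it is balanced by a flux that escapes to infinity. The brane is flat and the bulk curvature is bounded for vacuum energy of any size and either sign, provided only that the brane stabilizes the dilaton. We solve the linearized equations in closed form and show that ghosts and tachyons are absent if and only if the slope of the linear potential is below an explicit bound. Neither this bound nor the range of the Newtonian force involves the size of the vacuum energy, and the range can be arbitrarily large. Self-tuning of an unlimited vacuum energy is therefore compatible with linear stability and with 4d gravity out to the Hubble length. The bulk potential is assumed to vanish on one side of the brane.
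\end{abstract}

\newpage

\section{Introduction}

If the SM lives on a brane, its vacuum energy may curve the extra dimensions and leave the brane flat. A model in which this happens without an adjustment of parameters is called self-tuning. The first 5d examples \cite{1} used a bulk scalar. When their 4d Planck scale is finite they contain naked singularities, whose resolution brings the tuning back \cite{2}, in line with Weinberg's theorem \cite{3}.

In 6d the brane tension is converted into a deficit angle, so the bulk remains sensitive to it. Park and Kwon \cite{4} asked whether the bulk can be protected as well. Working in $(3+p)$d gravity-scalar theory, they placed the SM-brane on a background NS-brane. They found that the parameters of the bulk metric shift by $O(g_s)$ when the SM-brane is added, and by $O(g_s^2)$ under its quantum corrections. This protection is approximate. It also requires the boundary values of two scalars to be chosen so as to compensate the tension, and its stability was not studied.

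Singularities can be avoided if the bulk has infinite volume and 4d gravity comes from an Einstein term on the brane, as in the Dvali-Gabadadze-Porrati (DGP) model \cite{5}. The difficulty is then to have a large vacuum energy, a healthy spectrum and a long range of 4d gravity all at once. Kim, Kyae and Shafi \cite{6} obtained a regular flat solution with a massless scalar. There the vacuum energy must be negative and sets the bulk curvature, and the 4d limit relies on a brane term with transverse derivatives. The solutions of \cite{7} exist for any tension, but ghost-free ones were found only for small negative tension. In codimension two, the ghost-free regime of \cite{8} is either excluded by observation or nonlinearly unstable.

The most complete framework of this type is the holographic self-tuning of Charmousis, Kiritsis and Nitti \cite{9}. It has generic flat solutions and sufficient conditions for their stability. The bulk solution and the graviton mass depend on the vacuum energy, however. An explicit model that self-tunes and also gives 4d gravity at the observed scales was listed as a main open problem in Sec.\,1.2 of \cite{10}. A recent proposal \cite{11} takes another route, with a global constraint and a reduced diffeomorphism symmetry.

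In this paper we give local, generally covariant models with the following properties.
\begin{itemize}
\item[(i)] For vacuum energy of any size and sign there is a flat solution with bounded curvature. The shifts of the bulk metric that are $O(g_s)$ and $O(g_s^2)$ in \cite{4} vanish identically (Secs.\,4 and 5).
\item[(ii)] The solution is free of ghosts and tachyons if and only if the single inequality (7.3) holds. This is an upper bound on a symmetry-breaking coupling, and the size of the vacuum energy does not appear in it (Secs.\,6 and 7).
\item[(iii)] The force on the brane is Newtonian up to a distance $r_c$, which can be chosen freely and independently of the vacuum energy (Sec.\,8).
\end{itemize}

The ingredients are not new. A linear potential that makes the vacuum energy redundant goes back to Abbott \cite{12}, though in 4d Einstein gravity it has no static vacuum. Our bulk metric is the regular branch of the solutions in \cite{1,6}, and asymmetric branes with induced gravity were studied in \cite{9,13}. What is new, to our knowledge, is that an infinite bulk turns the linear potential into a static and stable vacuum, and that (i)--(iii) then hold together.

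\section{Einstein frame action}

We consider a codimension-1 brane with $d\equiv p+2\ge4$ coordinates $x^\mu=(t,x_1,\dots,x_p,\theta)$ and a normal coordinate $y$. If $\theta$ is periodic, the brane wraps the circle of the 2d transverse space spanned by $(y,\theta)$, like the edge brane of \cite{4}. If $p=2$ and $\theta$ is not compact, it is a 3-brane in 5d.

The string frame bulk Lagrangian is
\[
\frac{1}{2\kappa^2}\sqrt{-G_s}\,\Big\{e^{-2\Phi}\big[R_s+4(\nabla\Phi)^2-(\nabla\Psi)^2\big]-e^{\alpha\Phi}\Lambda\Big\},\qquad \alpha=-\frac{2(d+1)}{d-1}.
\]
Unlike the scalars $\Psi_i$ of \cite{4}, $\Psi$ has the usual factor $e^{-2\Phi}$, so that its gradient will not source the dilaton. With $G_s=e^{4\Phi/(d-1)}G$ the action becomes
\begin{equation}
I_{bulk}=\frac{1}{2\kappa^2}\int d^{d+1}X\sqrt{-G}\,\big[R-\delta_{ab}\nabla\phi^a\cdot\nabla\phi^b-\Lambda\big],\qquad \phi^a=(\phi^i,\Psi), \tag{2.1}
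\end{equation}
plus Gibbons-Hawking terms. Here $\phi^1=2\Phi/\sqrt{d-1}$. Any further massless moduli may be included among the $\phi^i$.

We treat two models together. In model A the brane is the edge of a single region I, with $\Lambda=0$; equivalently, it is an orbifold fixed plane. In model B it separates region I from a region II, which is a Randall-Sundrum throat \cite{14} with $\Lambda=-d(d-1)k^2$ and arbitrary $k>0$. Formulas are written for model B. Those for model A follow by deleting every term that contains $k$ or the label II.

In terms of the induced metric $\gamma_{\mu\nu}$, the brane action is
\begin{equation}
I_{brane}=\frac1{\kappa^2}\int d^dx\sqrt{-\gamma}\,\Big[\frac12F R[\gamma]-\frac12Z_{ab}\,\partial\phi^a\cdot\partial\phi^b-W\Big]+I_m , \tag{2.2}
\end{equation}
\begin{equation}
W=U(\phi^i)+\epsilon(\phi^i)\,\Psi,\qquad \epsilon>0 . \tag{2.3}
\end{equation}
The function $U=\kappa^2e^{2d\Phi/(d-1)}V(\Phi)$ contains the full string frame tension $V(\Phi)$, including the background brane and all SM quantum corrections. The functions $F$ and $Z_{ab}$ depend only on $\phi^i$. We assume $F>0$ and $Z_{ab}={\rm diag}(Z_{ij},Z_\Psi)$, with $Z_{ij}$ positive definite and $Z_\Psi\ge0$. The matter action defines the sources through
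\[
\delta I_m=\int d^dx\sqrt{-\gamma}\,\big(\tfrac12T^{\mu\nu}\delta\gamma_{\mu\nu}+J_a\delta\phi^a\big).
\]

No SM field couples to $\Psi$. SM loops therefore change $U$, $F$ and $Z_{ij}$, but they preserve the form (2.3) and do not renormalize $\epsilon$. Moreover, $\epsilon$ is the only coupling that breaks the shift symmetry of $\Psi$, so a small $\epsilon$ is technically natural.

\section{Field equations and matching conditions}

In each region we use Gaussian normal coordinates, $ds^2=dy^2+g_{\mu\nu}dx^\mu dx^\nu$, with $y$ increasing away from the brane. Let a prime denote $\partial_y$, and let $K^\mu_\nu=\frac12g^{\mu\rho}g'_{\rho\nu}$. The complete bulk equations are
\begin{align}
K^2-K^\mu_\nu K^\nu_\mu-R[g]&=\phi'\cdot\phi'-\nabla^\mu\phi\cdot\nabla_\mu\phi-\Lambda, \tag{3.1}\\
\nabla_\mu K^\mu_\nu-\nabla_\nu K&=\phi'\cdot\nabla_\nu\phi, \tag{3.2}\\
(K^\mu_\nu)'+KK^\mu_\nu&=R^\mu_\nu[g]-\nabla^\mu\phi\cdot\nabla_\nu\phi-\frac{\Lambda}{d-1}\delta^\mu_\nu, \tag{3.3}\\
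\phi''+K\phi'+\nabla^2\phi&=0, \tag{3.4}
\end{align}
where $\nabla$ now refers to $g_{\mu\nu}$. The induced metric and the scalars are continuous at the brane. Varying them there gives
\begin{align}
\sum_{I,II}(K_{\mu\nu}-K\gamma_{\mu\nu})&=W\gamma_{\mu\nu}+FG_{\mu\nu}[\gamma]-(\nabla_\mu\nabla_\nu-\gamma_{\mu\nu}\nabla^2)F-\kappa^2T_{\mu\nu}, \tag{3.5}\\
\sum_{I,II}\phi_a'&=W_a-\tfrac12F_aR[\gamma]-Z_{ab}\nabla^2\phi^b-\kappa^2J_a . \tag{3.6}
\end{align}
Subscripts on $W$ and $F$ denote derivatives with respect to $\phi^a$. In (3.5) and (3.6) we have omitted terms quadratic in $\nabla_\mu\phi$, which affect neither the background nor its linear perturbations.

\section{Solution to field equations}

Take $g_{\mu\nu}=a^2(y)\hat g_{\mu\nu}$ with $\hat R_{\mu\nu}=(d-1)\lambda\,\hat g_{\mu\nu}$, and $\phi=\phi(y)$. By (3.4), $\phi'=Q/a^d$ with a constant flux vector $Q$ in each region. Then (3.1) reads
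\begin{equation}
a'^2=\lambda+\frac{|Q|^2}{d(d-1)\,a^{2d-2}}-\frac{\Lambda a^2}{d(d-1)} . \tag{4.1}
\end{equation}

At the far end of region I we impose
\begin{equation}
a^d/y\to{\rm const}>0,\qquad Q\ \hbox{points in the positive $\Psi$ direction}. \tag{4.2}
\end{equation}
These conditions contain no parameter and make no reference to $V$. They imply $a\to\infty$ and $a'\to0$, so (4.1) forces $\lambda=0$. Thus, as in \cite{9,15}, curved maximally symmetric slicings belong to other boundary conditions.

Let $n^a$ be the unit vector along $\Psi$, and put
\[
q=\sqrt{(d-1)/d},\qquad H=a'/a .
\]
We choose the origin of $y$ conveniently and set $a=1$ on the brane. The general solution in region I is then
\begin{equation}
a=(y/\ell)^{1/d},\qquad H=\frac1{d\,y},\qquad \phi=\phi_0+q\,n\ln(y/\ell),\qquad y\ge\ell, \tag{4.3}
\end{equation}
with integration constants $\ell>0$ and $\phi_0^a$. It satisfies (3.3) because $H'+dH^2=0$.

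In region II the scale factor decreases to zero. A nonzero flux would make the curvature diverge there, so regularity gives
\begin{equation}
a=e^{-ky},\qquad \phi=\phi_0,\qquad y\ge0 . \tag{4.4}
\end{equation}

The matching conditions become
\begin{equation}
W=(d-1)k-\frac{q^2}{\ell},\qquad \epsilon=\frac q\ell,\qquad U_i+\epsilon_i\Psi_0=0 . \tag{4.5}
\end{equation}
With $\hat U\equiv U-(d-1)k$, the first two are solved by
\begin{equation}
\ell=\frac{q}{\epsilon(\phi^i_0)},\qquad \Psi_0=-\frac{\hat U(\phi^i_0)}{\epsilon(\phi^i_0)}-q . \tag{4.6}
\end{equation}
The third then says that $\phi_0^i$ is a critical point of
\begin{equation}
{\cal U}(\phi^i)\equiv\hat U/\epsilon-q\ln\epsilon , \tag{4.7}
\end{equation}
since $\epsilon\,{\cal U}_i=U_i-\epsilon_i(\hat U/\epsilon+q)$. Each critical point of ${\cal U}$ gives exactly one flat solution, and no relation among the parameters is needed.

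From now on we assume that $\phi_0^i$ is a nondegenerate local minimum of ${\cal U}$. This says that the brane stabilizes the dilaton. It is an open condition which does not restrict the value of $U$ at the minimum, and it is empty in a theory with $\Psi$ alone.

As an example, take model A with the tension of \cite{4} to any finite order,
\[
V=V_{NS}\,e^{-2\Phi}+e^{-\Phi}\sum_{m=0}^{N}V_me^{m\Phi},
\]
and let the string frame linear term be $\hat\epsilon\,e^{-\Phi}\Psi$. Then
\[
\hat\epsilon\,{\cal U}=V_{NS}\,e^{-\Phi}+\sum_{m=0}^N V_me^{m\Phi}+(\hbox{affine in }\Phi).
\]
If $V_{NS}>0$, $V_1>0$ and $V_m\ge0$ for $m\ge2$, this is strictly convex and grows at both ends. It has a unique nondegenerate minimum for every real $V_0$.

\section{$\mathbf{V(\Phi)}$-independent bulk geometry}

After a rescaling of $x^\mu$, the metric of region I is
\begin{equation}
ds^2=dy^2+y^{2/d}\,\eta_{\mu\nu}dx^\mu dx^\nu,\qquad y\ge\ell . \tag{5.1}
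\end{equation}
Its curvature falls as $1/y^2$ and is nowhere larger than $O(\epsilon^2)$. The singular point $y=0$ is not part of the spacetime. Region II has constant curvature and ends at the usual Poincar\'e horizon, which becomes a cusp if $\theta$ is periodic.

The tension does not occur in (5.1) or (4.4). In \cite{4} it changes the exponents of the metric, while here the exponents are pure numbers for every $g_s=e^{\Phi_0}$. An arbitrary change of the function $V(\Phi)$ that keeps a minimum of ${\cal U}$ can affect the geometry only through the brane position $\ell=q/\epsilon(\phi_0^i)$. If $\epsilon$ is constant, even the position is unchanged.

These statements hold to all orders in SM loops. Higher derivative terms generated on the brane have vanishing first variation when the brane is flat and the scalars on it are constant.

A stronger statement holds for the change
\begin{equation}
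U\to U+c\,\epsilon,\qquad \Psi\to\Psi-c,\qquad c\in\mathbb R . \tag{5.2}
\end{equation}
It leaves the whole action and the conditions (4.2) invariant. This part of the vacuum energy is therefore invisible in every observable, including the nonlinear dynamics. It is $V_0$ in the example above. For constant $\epsilon$ it is the whole constant part of $U$.

One might suspect that (5.2) hides a tuning of $\Psi$ at infinity. But $\Psi$ grows logarithmically and has no asymptotic value to be tuned. We show in Sec.\,8 that a long-wavelength change of the vacuum energy produces the shift (5.2) by itself.

The infinite volume is essential. It gives the flux somewhere to go, and it removes the massless graviton on which Weinberg's argument rests.

If $\theta$ is periodic there is also a Casimir energy, which depends on the radius and is not of the form (2.3). For $\theta$-independent fields, the class studied in \cite{4}, it can be included in model A by reducing on $\theta$. The radius becomes one more $\phi^i$, and the graviphoton does not mix with the other fields at linear order. Our formulas then apply with $d=p+1\ge4$. We do not analyze $\theta$-dependent modes in the presence of Casimir stress. For the action (2.2) itself all modes are covered below.

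\section{Linearized field equations}

Consider perturbations proportional to $e^{-i\omega t+i\vec P\cdot\vec x}$ with real $\vec P$. Then $\Box\equiv\eta^{\mu\nu}\partial_\mu\partial_\nu=-s$, where $s=\vec P^{\,2}-\omega^2$. A periodic $\theta$ only makes one component of $\vec P$ discrete.

For ${\rm Im}\,\omega>0$, $s$ lies in the cut plane $\mathbb C\setminus(-\infty,0]$. This domain thus contains all growing modes and determines the retarded propagator. Since $s\ne0$ there, every perturbation can be written as
\begin{equation}
g_{\mu\nu}=a^2\big[(1+2\psi)\eta_{\mu\nu}+2\partial_\mu\partial_\nu E+2\partial_{(\mu}v_{\nu)}+h_{\mu\nu}\big],\qquad \delta\phi^a=\chi^a, \tag{6.1}
\end{equation}
with $v_\mu$ transverse and $h_{\mu\nu}$ transverse and traceless. The Gaussian coordinates are attached to the perturbed brane, so its bending is included in $\psi$, $E$ and $\chi$.

\begin{center}{\bf (a) Bulk equations}\end{center}

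Eq.\,(3.2) gives $\Box v_\mu'=0$, so $v_\mu$ is independent of $y$ and is pure gauge. By (3.3), $h_{\mu\nu}$ obeys the free wave equation
\begin{equation}
f''+dHf'-s\,a^{-2}f=0 . \tag{6.2}
\end{equation}

In the scalar sector we have
\[
\delta K^\mu_\nu=\psi'\delta^\mu_\nu+\partial^\mu\partial_\nu E',\qquad
\delta R^\mu_\nu=-a^{-2}\big[(d-2)\partial^\mu\partial_\nu\psi+\delta^\mu_\nu\Box\psi\big].
\]
With $\delta K=d\psi'+\Box E'$, Eqs.\,(3.1)--(3.4) become
\begin{align}
(d-1)\psi'&=-\phi'\cdot\chi, \tag{6.3}\\
(d-1)\big(H\delta K+a^{-2}\Box\psi\big)&=\phi'\cdot\chi', \tag{6.4}\\
\psi''+dH\psi'+a^{-2}\Box\psi+H\delta K&=0, \tag{6.5}\\
\chi''+dH\chi'+a^{-2}\Box\chi+\phi'\,\delta K&=0, \tag{6.6}\\
E''+dHE'+(d-2)a^{-2}\psi&=0 . \tag{6.7}
\end{align}

In region I, $\phi'=dq\,H\,n$. We introduce the gauge invariant variables of Mukhanov and Sasaki \cite{16},
\begin{equation}
X^a=\chi^a-dq\,n^a\psi . \tag{6.8}
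\end{equation}
Subtracting $dq\,n$ times (6.5) from (6.6) shows that each $X^a$ obeys (6.2). Using $dq^2=d-1$, the constraints (6.3) and (6.4) give
\begin{equation}
\psi'=-\frac Hq\chi_\Psi,\qquad \Box E'=\frac{X_\Psi'}q-\frac{\Box\psi}{a^2H},\qquad \chi'=X'-dH\,n\,\chi_\Psi\qquad({\rm I}). \tag{6.9}
\end{equation}

In region II, $\phi'=0$, so $\chi^a$ itself obeys (6.2), and
\begin{equation}
\psi'=0,\qquad \Box E'=\frac{\Box\psi}{a^2k}\qquad({\rm II}). \tag{6.10}
\end{equation}
The Appendix checks that the remaining equations then hold for arbitrary values of $\psi$ and $\chi$ on the brane.

We require $h_{\mu\nu}$, $X$ (in region I) and $\chi$ (in region II) to decay away from the brane. In region I put
\[
z=z_0\,a^{d-1},\qquad z_0=\frac{d\,\ell}{d-1},
\]
so that $dz=dy/a$. Eq.\,(6.2) is then Bessel's equation, with decaying solution $K_0(\sqrt s\,z)$. In region II the decaying solution is $a^{-d/2}K_{d/2}(\sqrt s/ka)$. On the brane we therefore have $f'=-Df$, where
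\begin{equation}
D_I=\sqrt s\,\frac{K_1(\sqrt s\,z_0)}{K_0(\sqrt s\,z_0)},\qquad
D_{II}=\sqrt s\,\frac{K_{d/2-1}(\sqrt s/k)}{K_{d/2}(\sqrt s/k)} . \tag{6.11}
\end{equation}
Both functions are analytic in the cut plane, since $K_\nu$ has no zeros in the right half plane for real $\nu$.

Normalize $f=1$ on the brane, multiply (6.2) by $a^df^*$ and integrate. In either region this gives
\begin{equation}
D(s)=\int dy\,\big(a^d|f'|^2+s\,a^{d-2}|f|^2\big). \tag{6.12}
\end{equation}
For $s>0$ the solution minimizes this integral. In region I the integral equals $\int dz\,(z/z_0)(|\partial_zf|^2+s|f|^2)$. Replacing $z/z_0$ by $1$ gives a lower bound, and the trial function $e^{-\sqrt s(z-z_0)}$ gives an upper bound. In region II we use $K_{\nu-1}<K_\nu$ for $\nu\ge1$. Hence
\begin{equation}
\sqrt s\le D_I\le\sqrt s+\frac1{2z_0},\qquad 0<D_{II}\le\sqrt s\qquad(s>0). \tag{6.13}
\end{equation}
As $s\to0$, $D_I\simeq1/\big(z_0\ln(1/\sqrt s\,z_0)\big)\to0$ and $D_{II}=O(s)$.

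\begin{center}{\bf (b) Matching conditions}\end{center}

A conserved source decomposes as
\[
T_{\mu\nu}=T^{TT}_{\mu\nu}-\frac{(\partial_\mu\partial_\nu-\eta_{\mu\nu}\Box)\,T}{(d-1)\Box}.
\]
On the brane,
\[
\delta G_{\mu\nu}=-\tfrac12\Box h_{\mu\nu}-(d-2)(\partial_\mu\partial_\nu-\eta_{\mu\nu}\Box)\psi,\qquad \delta R=-2(d-1)\Box\psi .
\]
The transverse traceless part of (3.5) gives
\begin{equation}
(Fs+D_I+D_{II})\,h_{\mu\nu}=2\kappa^2T^{TT}_{\mu\nu}. \tag{6.14}
\end{equation}

The scalar part of (3.5) has two structures. The coefficient of $\delta^\mu_\nu$ gives $-(d-1)\sum\psi'=W_a\chi^a$, which already follows from (6.3) and the background form of (3.6). The coefficient of $\partial^\mu\partial_\nu-\delta^\mu_\nu\Box$ gives
\[
\sum_{I,II}\Box E'=-(d-2)F\,\Box\psi-F_a\Box\chi^a+\frac{\kappa^2T}{d-1}.
\]
By (6.9) and (6.10), the left side equals $-D_IX_\Psi/q+s\,(d\ell-1/k)\psi$. Similarly, the left side of the linearized (3.6) is $-D_IX-D_{II}\chi-n\chi_\Psi/\ell$. We obtain
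\begin{align}
-dq\,D_IX_\Psi+(d-1)s\big[\big(d\ell-\tfrac1k-(d-2)F\big)\psi-F_a\chi^a\big]&=\kappa^2T, \tag{6.15}\\
D_IX_a+D_{II}\chi_a+M_{ab}\chi^b+s\big[Z_{ab}\chi^b-(d-1)F_a\psi\big]&=\kappa^2J_a, \tag{6.16}
\end{align}
where
\begin{equation}
M_{ab}=W_{ab}+\frac{n_an_b}{\ell}. \tag{6.17}
\end{equation}
The last term of (6.17) is the gravitational backreaction. It supplies a restoring force in the direction in which $W$ is linear.

Let $u=(\psi,\chi^a)$ and $j=(T,J_a)$. Then (6.15) and (6.16) read ${\cal K}(s)u=\kappa^2j$. The symmetric matrix ${\cal K}$ is defined by
\begin{equation}
u^\dagger{\cal K}u=D_I\,|\chi-dq\,n\psi|^2+D_{II}\,|\chi|^2+s\,u^\dagger{\cal Z}u+\chi^\dagger M\chi , \tag{6.18}
\end{equation}
\begin{equation}
{\cal Z}=\begin{pmatrix}(d-1)\big(d\ell-\frac1k-(d-2)F\big)&-(d-1)F_b\\ -(d-1)F_a&Z_{ab}\end{pmatrix}. \tag{6.19}
\end{equation}
The exchange amplitude ${\cal A}=\frac12T^{\mu\nu*}\delta\gamma_{\mu\nu}+J^*_a\chi^a$ is exactly
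\begin{equation}
{\cal A}=\kappa^2\left[\frac{T^*_{\mu\nu}T^{\mu\nu}-|T|^2/(d-1)}{Fs+D_I+D_{II}}+j^\dagger{\cal K}^{-1}j\right]. \tag{6.20}
\end{equation}

\section{Ghosts and tachyons}

We call the solution stable if two conditions hold. First, there is no growing mode other than pure gauge. Second, the spin-2 and spin-0 propagators in (6.20) have K\"all\'en-Lehmann representations with non-negative spectral densities supported at $m^2\ge0$.

We begin with the matrix $M$. By (4.6), $M_{\Psi\Psi}=\epsilon/q>0$, $M_{i\Psi}=\epsilon_i$ and $M_{ij}=U_{ij}+\epsilon_{ij}\Psi_0$. Differentiate the identity below (4.7), and use $(\hat U/\epsilon)_j=q\epsilon_j/\epsilon$ at the critical point. This gives
\begin{equation}
\epsilon\,{\cal U}_{ij}=M_{ij}-\frac{M_{i\Psi}M_{j\Psi}}{M_{\Psi\Psi}} . \tag{7.1}
\end{equation}
So $M$ is positive definite precisely at a nondegenerate minimum of ${\cal U}$.

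Next define the length
\begin{equation}
L=(d-2)F+\frac1k+(d-1)F_i(Z^{-1})^{ij}F_j . \tag{7.2}
\end{equation}
Completing the square in $\chi^i$ shows that ${\cal Z}\ge0$ if and only if $d\ell\ge L$.

We now prove the main result. {\it At a nondegenerate minimum of ${\cal U}$, the flat solution is stable if and only if}
\begin{equation}
\epsilon\le\frac{\sqrt{d(d-1)}}{L}\,. \tag{7.3}
\end{equation}
By (4.6), this inequality is the same as $d\ell\ge L$.

\begin{center}{\bf (a) Sufficiency}\end{center}

Suppose ${\cal Z}\ge0$, and write $s=|s|e^{i\vartheta}$ with $|\vartheta|<\pi$. By (6.12), each $D$ is a combination of $1$ and $s$ with positive coefficients. Hence $1$, $s$, $D_I$ and $D_{II}$ all have positive real part after multiplication by $e^{-i\vartheta/2}$.

It follows that $Fs+D_I+D_{II}\ne0$. It also follows that ${\rm Re}\,(e^{-i\vartheta/2}u^\dagger{\cal K}u)$ is a sum of four non-negative terms. If this sum vanishes, the last term of (6.18) forces $\chi=0$, and the first then forces $\psi=0$. Thus ${\cal K}$ is invertible throughout the cut plane.

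Without sources, therefore, $h_{\mu\nu}$ and $u$ vanish on the brane. The decaying solutions of (6.2) then vanish identically. Eqs.\,(6.9) and (6.10) give $\psi=\chi=E'=0$ everywhere, and a $y$-independent $E$ is pure gauge. So there is no growing mode.

For the spectral densities we use the characterization of Stieltjes functions (\cite{17}, Chap.\,7). Suppose $g$ is analytic in the cut plane, $g\ge0$ for $s>0$, and ${\rm Im}\,g\le0$ for ${\rm Im}\,s>0$. Then
\begin{equation}
g(s)=g_\infty+\int_{[0,\infty)}\frac{d\rho(m^2)}{s+m^2},\qquad g_\infty\ge0,\quad d\rho\ge0 . \tag{7.4}
\end{equation}

By (6.12), ${\rm Im}\,D>0$ for ${\rm Im}\,s>0$. So the theorem applies to $g=(Fs+D_I+D_{II})^{-1}$. The numerator that multiplies it in (6.20) is $T^{TT*}_{\mu\nu}T^{TT\mu\nu}$. For timelike momentum this is non-negative, because $T^{TT}$ is purely spatial in the rest frame.

Likewise, (6.18) gives ${\cal K}>0$ for $s>0$, and ${\rm Im}\,{\cal K}\ge0$ for ${\rm Im}\,s>0$. In the upper half plane we then have
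\[
{\rm Im}\,{\cal K}^{-1}=-{\cal K}^{-1}\,({\rm Im}\,{\cal K})\,{\cal K}^{-1\dagger}\le0 .
\]
So the theorem applies to $g=j^\dagger{\cal K}^{-1}j$ for every fixed $j$.

Finally, there are no massless poles. The form $|\chi-dq\,n\psi|^2+\chi^\dagger M\chi$ is positive definite. For small $s>0$ this gives ${\cal K}\ge cD_I\ge c\sqrt s$ with a constant $c>0$. Hence $s\,g(s)\to0$ as $s\to0$ in the spin-0 sector, and by (6.13) the same holds in the spin-2 sector. This proves stability.

\begin{center}{\bf (b) Necessity}\end{center}

Suppose $u^\dagger{\cal Z}u<0$ for some $u$. By (6.13), $u^\dagger{\cal K}u\to-\infty$ as $s\to+\infty$. For small $s>0$, on the other hand, ${\cal K}\ge c\sqrt s-O(s)$ is positive. The lowest eigenvalue of ${\cal K}$ must therefore vanish at some $s_*>0$. The corresponding solution has $\omega^2=\vec P^{\,2}-s_*$ and grows at long wavelengths. This completes the proof.

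The assumption on ${\cal U}$ cannot be dropped either. If ${\cal U}_{ij}$ has a negative eigenvalue, so does $M$. Then ${\cal K}$ is not positive at small $s$, because $D_I,D_{II}\to0$, and this contradicts (7.4).

\begin{center}{\bf (c) Consequences}\end{center}

The tension enters (7.3) only through the point $\phi_0^i$ at which $F$, $Z$ and $\epsilon$ are evaluated. Given any $F$, one small value of $\epsilon$ makes the solution stable for all real $c$ in (5.2). If $F$ and $\epsilon$ are constant, (7.3) does not involve $V(\Phi)$ at all.

In model B, stability implies $d\ell>1/k$, and so $W>0$ by (4.5). The brane then has positive net tension. In model A the net tension is the small negative quantity $-q\epsilon/\kappa^2$.

As a check, take model A with $d=4$ and constant $F$. Then (7.3) reads $FH\le1/2$ on the brane. This agrees with the known threshold at which the bending mode of the DGP model changes sign \cite{18}.

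\section{4d Planck scale}

Put $r_c\equiv F(\phi_0^i)$ and assume (7.3). Then $z_0\ge r_c/2$, and (6.13) gives
\begin{equation}
r_c\,s\le Fs+D_I+D_{II}\le r_c\Big(\sqrt s+\frac1{r_c}\Big)^2\qquad(s>0). \tag{8.1}
\end{equation}
At distances $r\ll r_c$ the spin-2 propagator is therefore $\kappa^2/(r_cs)$, with relative error $O(r/r_c)$. For $d=4$ the Planck scale is
\begin{equation}
M_{pl}^2=r_c/\kappa^2 . \tag{8.2}
\end{equation}

For matter with $J_a=0$ we need only $({\cal K}^{-1})_{\psi\psi}$. This is the inverse of the minimum of $u^\dagger{\cal K}u$ at $\psi=1$. Keeping only the ${\cal Z}$ term of (6.18), we find for $d\ell>L$
\begin{equation}
0<({\cal K}^{-1})_{\psi\psi}\le\frac{1}{(d-1)(d\ell-L)\,s}. \tag{8.3}
\end{equation}
Relative to the spin-2 exchange this is at most of order $r_c/(d\ell-L)$, and it vanishes as $\epsilon\to0$. For $d=4$ and $\ell\gg L$, static sources thus attract with a $1/r$ potential for all $r\ll r_c$. The bounds (8.1) and (8.3) are uniform in the vacuum energy.

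\begin{center}{\bf (a) Long wavelengths}\end{center}

Let $J_a=0$ and $s\to0^+$ at fixed $T$. Since $u=O(1/D_I)$, the terms containing $s$ or $D_{II}$ drop out of (6.15) and (6.16). Then $D_IX_\Psi\to-\kappa^2T/(dq)$, and
\begin{equation}
\chi\to\frac{\kappa^2T}{dq}\,M^{-1}n,\qquad \delta R\simeq\frac{2\kappa^2T}{d}\,\frac{s}{D_I}\to0 . \tag{8.4}
\end{equation}
A slowly varying change $\delta\rho$ of the vacuum energy has $T=-d\,\delta\rho$. For constant $\epsilon$, (8.4) gives
\[
\chi_\Psi\to-\kappa^2\delta\rho/\epsilon,\qquad \chi_i\to0 .
\]
This is exactly the shift (5.2). It was obtained from perturbations that decay at infinity, so the scalar finds the required value by itself. Meanwhile the curvature response vanishes like $s\ln(1/s)$.

\begin{center}{\bf (b) Short distances}\end{center}

The linear amplitude (6.20) has the tensor structure of massive gravity. A departure from Einstein gravity at this order is expected in any unitary model that self-tunes in this way \cite{19}. Agreement with solar system tests must then come from the Vainshtein effect \cite{20}. We check this in the quasi-static approximation familiar from the DGP model \cite{21}. Unlike the preceding results, this part is approximate.

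Take model A with $d=4$, $Z_\Psi=0$ and the $\phi^i$ frozen, and a weak static source of density $\rho$ at $r\ll r_c$. Write $K_{\mu\nu}=H\gamma_{\mu\nu}-\partial_\mu\partial_\nu\xi$ on the brane. We drop terms suppressed by $r/r_c$ or by the Newtonian potential, but keep all orders in $r_c\,\partial\partial\xi$.

Eq.\,(3.5) then says that the metric is that of Einstein gravity, with $8\pi G=1/M_{pl}^2$, plus $\xi\eta_{\mu\nu}/r_c$. Its trace is $r_cR=\kappa^2\rho-3\nabla^2\xi$. Eq.\,(3.1) gives
\[
R=-6H\nabla^2\xi+(\nabla^2\xi)^2-(\partial_m\partial_l\xi)^2 .
\]
Eliminating $R$, we find
\begin{equation}
3\Big(1-\frac{r_c}{2\ell}\Big)\nabla^2\xi+r_c\big[(\nabla^2\xi)^2-(\partial_m\partial_l\xi)^2\big]=\kappa^2\rho . \tag{8.5}
\end{equation}
This is the equation of the normal DGP branch, and its linear term has the healthy sign in the range (7.3).

For a point mass $m$, define $r_V=(Gm\,r_c^2)^{1/3}$. At $r\ll r_V$ the solution is $d\xi/dr\simeq(Gm/r)^{1/2}$. The extra force is then a fraction $\frac12(r/r_V)^{3/2}$ of the Newtonian one. The vacuum energy is again absent.

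\begin{center}{\bf (c) Scales}\end{center}

In model A with $d=4$ and constant $F$, (7.3) becomes
\[
\epsilon/\kappa^2\le\sqrt3\,M_{pl}^2/r_c^2 .
\]
Take $r_c$ equal to the Hubble length. Then (8.2) gives $\kappa^{-2/3}\approx20$ MeV, as in the DGP model, and the slope $\epsilon/\kappa^2$ must be of order the critical density or smaller. A vacuum energy of $1\,{\rm TeV}^4$ is cancelled by $|\Psi_0|\gtrsim10^{58}$. As in \cite{12}, the price of a small slope is a very large field range.

\section{Summary}

We have shown that a linear brane potential for a massless bulk scalar gives exact self-tuning in $(3+p)$d gravity-scalar theory. Whenever the brane stabilizes the dilaton, there is a flat solution with bounded curvature. Its bulk metric does not depend on the brane tension at any $g_s$, which replaces the $O(g_s)$ and $O(g_s^2)$ estimates of \cite{4} by zero.

The solution is free of ghosts and tachyons exactly when (7.3) holds, and the force on the brane is Newtonian out to $r_c$. Neither the bound nor the range depends on the size of the vacuum energy. Stability and a long range of 4d gravity therefore place no limit on the vacuum energy that can be absorbed.

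The result has several limitations. As in the main model of \cite{4}, and unlike \cite{9}, we assumed $\Lambda=0$ in region I. SM loops cannot change this, but bulk loops would have to be controlled, for instance by bulk supersymmetry. The shift symmetry must hold over a very large field range, and the models inherit the low strong coupling scale of DGP gravity. Stability was proved at linear order for the two-derivative action. Finally, we have not shown that a cosmological history with large phase transitions ends in this vacuum, and we do not explain the observed dark energy.

\vskip 1cm
\begin{center}{\large\bf Appendix: The remaining bulk equations}\end{center}

In region I, let $X^a$ solve (6.2). Put $\chi=X+dq\,n\psi$, and define $\psi$ and $E'$ by (6.9), with an arbitrary value of $\psi$ on the brane. Then (6.3) holds, and
\begin{equation}
H\delta K+a^{-2}\Box\psi=H\Big(d\psi'+\frac{X'_\Psi}q\Big)=\frac Hq\,\chi_\Psi' , \tag{A.1}
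\end{equation}
which is (6.4). Since $a^dH$ is constant,
\begin{equation}
\psi''+dH\psi'=a^{-d}(a^d\psi')'=-\frac Hq\,\chi'_\Psi . \tag{A.2}
\end{equation}
The sum of (A.1) and (A.2) is (6.5). Eq.\,(6.6) then follows from (6.5) and the equation for $X$.

Using $(1/H)'=d$ and $\psi'/H=-X_\Psi/q-d\psi$, we also find
\begin{equation}
a^{-d}(a^d\Box E')'=-a^{-2}\Box\Big[\frac{X_\Psi}q+(2d-2)\psi+\frac{\psi'}H\Big]=-(d-2)\,a^{-2}\Box\psi , \tag{A.3}
\end{equation}
which is (6.7).

In region II, (6.10) gives $H\delta K+a^{-2}\Box\psi=0$, so (6.3)--(6.5) hold. With $E'=\psi/(ka^2)$ and $H=-k$ we have $E''+dHE'=(2-d)a^{-2}\psi$, which is (6.7).

\end{document}
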